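\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}

\begin{document}

\title{A Supermartingale Proof of the Downes--Borovkov Bound for First Passage Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Downes and Borovkov showed that the time at which a one-dimensional diffusion first reaches a Lipschitz boundary has a density, and found an explicit upper bound for it. We give a short proof of their theorem, based on the observation that the bound itself becomes a supermartingale when its starting point moves with the diffusion. The same argument covers diffusions on the line and on the half-line. In the second case it gives a smaller bound, which is asymptotically exact at small times for a Bessel process and a flat boundary.
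\end{abstract}

\section{Introduction}

The law of the time at which a diffusion first meets a curve can rarely be written down, so one often has to work with bounds for its density. Such bounds control, for instance, how much a crossing probability changes when the curve is perturbed. With this application in view, Downes and Borovkov \cite[Theorem~3.1]{DB} proved that the density exists for every differentiable drift and Lipschitz boundary, and bounded it by an explicit multiple of a Brownian or Bessel transition density. This allowed them to carry the approximation rates of \cite{BN} over from Brownian motion to diffusions.

Their proof estimates the probability of a first crossing during $(t,t+h)$ by conditioning on the position at time $t$. It requires a change of measure for pinned diffusions adapted from \cite{BC}, crossing probabilities for Brownian and Bessel bridges, two comparison processes, and tail estimates on the scales $h^{1/4}$ and $h^{1/8}$. We know of no other proof of the full theorem. The density formula of \cite{BD} reuses the same estimates. Other approaches are for flat \cite{IK}, twice differentiable \cite{LB} or continuously differentiable \cite{DKS} boundaries. For Brownian motion there is also the classical comparison with a tangent line \cite{St, Le}, but it relies on the Bachelier--L\'evy formula, which has no equally simple counterpart for Bessel processes.

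Closest to our method are the Volterra equations for first passage densities, which go back to \cite{Fo}. The differentiated heat kernel is used in \cite{RSS, Pe}, a free multiple of the kernel is added to it in \cite{BNR}, and the sign of the resulting kernel is exploited in \cite{Du}. In \cite{JKV} such equations are derived for Brownian motion by optional stopping. Letting a point approach the boundary from outside, as we do below, is the usual way of reaching an equation of the second kind. It is the jump relation for the double-layer heat potential, and in \cite{JKV} it is applied to a density already known to exist and be continuous.

In this paper we replace these equations by an inequality. It\^o's formula shows that the claimed bound is a positive supermartingale until the boundary is reached, and Fatou's lemma then gives both the existence of the density and the bound. No bridges or tail estimates appear. A change of measure is needed only to obtain existence in the degenerate case where the bound is infinite. Section~\ref{sec:setup} fixes the notation, and Section~\ref{sec:density} contains the theorem and its proof. Section~\ref{sec:rates} recalls how the approximation rates of \cite{DB} follow, and Section~\ref{sec:examples} gives two examples.

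\section{Setup and Notation}
\label{sec:setup}

Let $X$ be a solution of
\begin{equation}
\label{eq:sde}
    dX_t = \mu(X_t)\,dt + dW_t, \qquad X_0 = x,
\end{equation}
where $W$ is a Brownian motion. A general diffusion coefficient is reduced to this form by the Lamperti transform. Write $\varphi(u,z) := (2\pi u)^{-1/2}e^{-z^2/(2u)}$. Following \cite{DB}, we distinguish two cases, each with a lower endpoint $\ell$, a reference drift $b$ and a reference transition density $q$.
\begin{enumerate}
\item[{[A]}] $X$ takes values in $\mathbb{R}$. Then $\ell := -\infty$, $b := 0$ and $q(u,z,y) := \varphi(u,y-z)$.
\item[{[B]}] $X$ takes values in $[0,\infty)$. Fix a real number $d \geq 3$. Then $\ell := 0$, $b(z) := (d-1)/(2z)$, and $q$ is the transition density of the $d$-dimensional Bessel process \cite[Chapter~XI]{RY},
\begin{equation}
\label{eq:bessel}
    q(u,z,y) := \frac{y}{u}\Big(\frac{y}{z}\Big)^{\eta} e^{-(y^2+z^2)/(2u)}\, I_\eta\Big(\frac{yz}{u}\Big), \qquad \eta := \frac d2 - 1,
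\end{equation}
where $I_\eta$ is the modified Bessel function.
\end{enumerate}
In both cases $q$ satisfies the backward equation
\begin{equation}
\label{eq:backward}
    \partial_u q = \tfrac12\, \partial_z^2 q + b\, \partial_z q .
\end{equation}
In case [B] we work, as does the proof in \cite{DB}, with strictly positive paths. Remark~\ref{rem:origin} shows that nothing is lost by this.

We assume that $\mu$ is differentiable on $(\ell,\infty)$, but not that $\mu'$ is continuous. The boundary is a function $g : [0,T] \to (\ell,\infty)$ such that, for some $K^{\pm} \in \mathbb{R}$,
\begin{equation}
\label{eq:lip}
    -K^-(t-s) \leq g(t) - g(s) \leq K^+(t-s), \qquad 0 \leq s < t \leq T.
\end{equation}
Let $G$ be a primitive of $\mu - b$, and put
\[
    V := \mu' + \mu^2 - b' - b^2, \qquad \ov g(t) := \max_{0\leq s \leq t} g(s), \qquad M(t) := \inf_{\ell < z \leq \ov g(t)} V(z).
\]
In case [B] we have $b' + b^2 = (d-1)(d-3)/(4z^2)$, so $G$ and $M$ are the functions used in \cite{DB}. The function $M$ is non-increasing, with values in $[-\infty,\infty)$.

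\section{Existence of the Density and the Upper Bound}
\label{sec:density}

Let $\tau := \inf\{t \in [0,T] : X_t \geq g(t)\}$, with $\inf \emptyset = \infty$.

\begin{thm}
\label{th:main}
Let $g$ satisfy \eqref{eq:lip} and $g(0) > x$. Then, in both cases {\em [A]} and {\em [B]}, $\tau$ has a density $p_\tau$ on $(0,T)$, and
\begin{equation}
\label{eq:bound}
    p_\tau(t) \leq B(t) := \frac{g(t) + K^- t - x}{t}\; q(t,x,g(t))\, e^{G(g(t)) - G(x) - tM(t)/2}.
\end{equation}
\end{thm}

\begin{rem}
Theorem~3.1 of \cite{DB} is this statement with $T=1$, except that in case [B] it takes $d$ to be an integer and has the larger numerator $g(t) + K^- t + x$. It also assumes that $X$ has a transition density, which we do not use.
\end{rem}

Apart from \eqref{eq:backward}, we need two properties of $q$.

\begin{lem}
\label{lem:q}
{\em (i)} For $u>0$ and $y,z>\ell$, we have $b(z) + \partial_z \log q(u,z,y) \geq (y-z)/u$.

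{\em (ii)} For fixed $z>\ell$, we have $q(u,z,y)/\varphi(u,y-z) \to 1$ as $u \downarrow 0$ and $y \to z$.
\end{lem}

\begin{proof}
Case [A] is immediate. In case [B], substitute $\theta = 1 - v/\xi$ in Poisson's integral \cite[10.32.2]{DLMF},
\[
    I_\eta(\xi) = \frac{(\xi/2)^\eta}{\sqrt{\pi}\,\Gamma(\eta+\frac12)} \int_{-1}^1 (1-\theta^2)^{\eta-1/2} e^{\xi\theta}\,d\theta .
\]
Then \eqref{eq:bessel} becomes $q(u,z,y) = (y/z)^{(d-1)/2}\,\varphi(u,y-z)\,\psi(yz/u)$, where
\[
    \psi(\xi) := \sqrt{2\pi\xi}\,e^{-\xi} I_\eta(\xi)
    = \frac{1}{\Gamma(\frac{d-1}{2})} \int_0^{2\xi} \Big[v\Big(1-\frac{v}{2\xi}\Big)\Big]^{(d-3)/2} e^{-v}\,dv .
\]
Since $d \geq 3$, this classical formula shows that $\psi$ is increasing, which gives (i), and that $\psi(\xi) \to 1$ as $\xi\to\infty$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: the bound is a supermartingale.} Fix $\ep>0$ and $t \in (0,T)$ with $M(t) > -\infty$. Put $y := g(t) + \ep$ and
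\[
    w(u,z) := K^- + \frac{y-z}{u}, \qquad
    r(u,z) = r_{t,\ep}(u,z) := q(u,z,y)\, e^{G(y) - G(z) - uM(t)/2}.
\]
Thus $B_\ep(t) := (wr)(t,x)$ is $B(t)$ with the endpoint $g(t)$ raised to $y$.

Let $\cL := -\partial_u + \frac12 \partial_z^2 + \mu\,\partial_z$. Since $G' = \mu - b$, for smooth $f$ we have
\[
    \cL(e^{-G} f) = e^{-G}\big(-\partial_u f + \tfrac12\,\partial_z^2 f + b\,\partial_z f - \tfrac12 V f\big).
\]
By \eqref{eq:backward}, therefore, $\cL r = \frac12 (M(t) - V) r$. Also $\cL w = (y-z)/u^2 - \mu/u$ and $\partial_z \log r = \partial_z \log q + b - \mu$. The product rule $\cL(wr) = w\,\cL r + r\,\cL w + \partial_z w\, \partial_z r$ now gives
\begin{equation}
\label{eq:L}
    \cL(wr) = \frac{M(t) - V}{2}\, wr + \frac{r}{u}\Big(\frac{y-z}{u} - b - \partial_z \log q\Big).
\end{equation}
If $s<t$ and $s \leq \tau$, then $X_s \leq g(s)$. Hence $V(X_s) \geq M(t)$ and, by \eqref{eq:lip},
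\begin{equation}
\label{eq:w}
    w(t-s,X_s) \geq \frac{\ep}{t-s} > 0 .
\end{equation}
Together with Lemma~\ref{lem:q}(i), this shows that both terms in \eqref{eq:L} are non-positive at $(t-s,X_s)$. By It\^o's formula,\footnote{It\^o's formula holds for $G(X)$ as soon as $G'$ is locally absolutely continuous \cite[Problem~3.7.3]{KS}, and the other factors are smooth. On a compact subinterval of $(\ell,\ov g(t)]$, the inequality $V \geq M(t)$ gives $\mu' \geq -C$ for some $C$. So $\mu(z) + Cz$ is monotone and $\mu'$ is integrable there. An everywhere differentiable function with integrable derivative is absolutely continuous \cite[Theorem~7.21]{Ru}.}
\[
    Z_s := (wr)\big(t - (s\wedge\tau),\, X_{s\wedge\tau}\big), \qquad 0 \leq s < t,
\]
is a positive local supermartingale. Consequently $\Exp[Z_s;\, \tau \leq s] \leq Z_0 = B_\ep(t)$. Letting $s \uparrow t$ and using \eqref{eq:w}, we obtain
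\begin{equation}
\label{eq:key}
    \Exp\Big[\frac{\ep}{t-\tau}\; r_{t,\ep}\big(t-\tau, g(\tau)\big);\; \tau < t\Big] \leq B_\ep(t).
\end{equation}

\medskip
\emph{Step 2: let $\ep \downarrow 0$.} Take $0 < \alpha < \beta < T$ with $M(\beta) > -\infty$, so that $M$ is bounded on $[\alpha,\beta]$. Integrate \eqref{eq:key} over $t \in (\alpha,\beta)$, discard the event $\{\tau \leq \alpha\}$, and substitute $t = \tau + \ep^2 v$ inside the expectation:
\[
    \Exp\bigg[\int_0^{(\beta-\tau)/\ep^2} \ep\, r_{\tau+\ep^2 v,\,\ep}\big(\ep^2 v, g(\tau)\big)\,\frac{dv}{v};\; \alpha<\tau<\beta\bigg]
    \leq \int_\alpha^\beta B_\ep(t)\,dt .
\]
Fix $\tau$ and $v$, and let $\ep \downarrow 0$. By \eqref{eq:lip}, the endpoint $y = g(\tau+\ep^2 v)+\ep$ satisfies $y - g(\tau) = \ep + O(\ep^2)$. So the exponential factor in $r$ tends to $1$, and by Lemma~\ref{lem:q}(ii),
\[
    \ep\, r_{\tau+\ep^2 v,\,\ep}\big(\ep^2 v, g(\tau)\big) \sim \ep\,\varphi\big(\ep^2 v,\, \ep + O(\ep^2)\big) \longrightarrow \varphi(v,1).
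\]
The substitution $v = \xi^{-2}$ gives $\int_0^\infty \varphi(v,1)\,dv/v = 2\int_0^\infty \varphi(1,\xi)\,d\xi = 1$. Since $B_\ep \to B$ uniformly on $[\alpha,\beta]$, Fatou's lemma yields
\[
    \Pr(\alpha<\tau<\beta) \leq \int_\alpha^\beta B(t)\,dt .
\]
Thus $\tau$ has a density, bounded by $B$, on the interior of the interval where $M$ is finite. If $M$ is finite throughout, the proof is complete.

\medskip
\emph{Step 3: the degenerate case.} Where $M = -\infty$ we have $B = \infty$. So it only remains to show that $\Pr(\tau \in N) = 0$ for every Borel set $N \subset (0,T)$ of Lebesgue measure zero. Let $J := [c,\ov g(T)]$, where $\ell < c < \min g$. For rational $a \in (0,T)$, let $\sigma_a$ be the first time $s\geq a$ at which
\[
    Y_s := X_a + \int_a^s (\mu \mathbf{1}_J)(X_u)\,du + W_s - W_a
\]
meets $g$. The drift of $Y$ is bounded, so by Girsanov's theorem $Y_{a+\cdot} - X_a$ is a Brownian motion independent of $X_a$ under an equivalent measure. Steps 1 and 2 apply to Brownian motion, for which $M = 0$. Hence the event $\{X_a < g(a),\ \sigma_a \in N\}$ is null. These countably many events cover $\{\tau \in N\}$: when $a<\tau$ is close enough to $\tau$, the path of $X$ stays in $J$ during $[a,\tau]$, and then $\sigma_a = \tau$.
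\end{proof}

Applying the theorem to $-X$ and $-g$ gives the bound of \cite{DB} for lower boundaries.

\begin{cor}
\label{cor:lower}
In case {\em [A]}, let $g$ satisfy \eqref{eq:lip} and $g(0)<x$, and put $L(t) := \inf\{V(z) : z \geq \min_{s\leq t} g(s)\}$. Then the first time at which $X$ meets $g$ has a density on $(0,T)$, bounded by
\[
    C(t) := \frac{x - g(t) + K^+ t}{t}\; q(t,x,g(t))\, e^{G(g(t)) - G(x) - tL(t)/2}.
\]
\end{cor}

\begin{rem}
\label{rem:origin}
In case [B] the theorem holds for every non-negative solution of \eqref{eq:sde}. Step~3 does not use strict positivity. Steps 1 and 2 are applied to $X$ only when some $M(t)$ is finite, and then $X_s>0$ for all $s>0$ automatically. To see this, choose $\lambda>0$ with $\mu' + \mu^2 \geq -\lambda^2$ near $0$. Then $\arctan(\mu(z)/\lambda) + \lambda z$ is non-decreasing there, so it has a limit as $z \downarrow 0$.
\begin{itemize}
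\item If the limit is less than $\pi/2$, then $\mu$ is bounded above near $0$. A solution of \eqref{eq:sde} visiting $0$ would immediately take negative values, so $X$ never visits $0$.
\item If the limit is $\pi/2$, then $\mu(z) \geq \lambda\cot(\lambda z) \geq 1/(2z)$ near $0$. The scale function tends to $-\infty$ at $0$, so $0$ cannot be reached from a positive value. By \eqref{eq:sde}, $X$ cannot rest at $0$ over a time interval either.
\end{itemize}
Finally, suppose that $x = 0$, with $G(0) := G(0+)$ finite so that \eqref{eq:bound} is defined. Then $wr$ is continuous up to $z=0$. Start Step~1 at the time $\rho_n := n^{-1}\wedge\inf\{s : X_s = n^{-1}\}$ and use $\Exp Z_{\rho_n} \to Z_0$.
\end{rem}

\section{Approximation Rates for Crossing Probabilities}
\label{sec:rates}

For completeness we derive the approximation bound of \cite[Theorem~4.1]{DB}, now with the function $B$ from \eqref{eq:bound}. The argument in this section is that of \cite{BN, DB}. Take $T=1$, write
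\[
    P(g_-,g_+) := \Pr\big(g_-(t) < X_t < g_+(t) \text{ for all } t \in [0,1]\big),
\]
and set
\[
    D_\ep(g) := P(-\infty,g+\ep) - P(-\infty,g), \qquad D^-_\ep(g) := P(g-\ep,\infty) - P(g,\infty).
\]
If $|f_\pm - g_\pm| \leq \ep$ on $[0,1]$, then $P(f_-,f_+)$ lies between $P(g_-+\ep,g_+-\ep)$ and $P(g_--\ep,g_++\ep)$. A union bound gives
\[
    |P(g_-,g_+) - P(f_-,f_+)| \leq \max\big\{D_\ep(g_+) + D^-_\ep(g_-),\ D_\ep(g_+-\ep) + D^-_\ep(g_-+\ep)\big\},
\]
where the terms $D^-_\ep$ are absent if there is no lower boundary. So it is enough to bound $D_\ep$ and $D^-_\ep$.

\begin{thm}
\label{th:rates}
Let $g$ be as in Theorem~{\em \ref{th:main}}, and let $\ep>0$ and $t_0 \in [0,1)$. Suppose that $\ov B := \sup_{t_0<t<1} B(t)$ and $\un\mu := \inf\{\mu(z) : \ell < z \leq \ov g(1) + \ep\}$ are finite. Then, with $K^* := \max\{0, K^+ - \un\mu\}$,
\[
    D_\ep(g) \leq \bigg(\sqrt{\frac{2}{\pi}}\Big(\frac{1}{\sqrt{1-t_0}} + 2\ov B\sqrt{1-t_0}\Big) + 2K^*\bigg)\ep .
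\]
\end{thm}

\begin{rem}
In \cite{DB}, $\un\mu$ is defined with $g(0)+K^+$ in place of $\ov g(1)$; the former is an upper bound for the latter when $K^+ \geq 0$. In case [A], applying the theorem to $-X$ bounds $D^-_\ep$ in terms of the function $C$ of Corollary~\ref{cor:lower}.
\end{rem}

\begin{proof}
Continuing $g$ slightly beyond time $1$ with slope $K^+$, we see from Theorem~\ref{th:main} that $\Pr(\tau=1)=0$. So $D_\ep(g)$ is the probability that $\tau<1$ and $X<g+\ep$ on $[\tau,1]$. On this event,
\[
    W_s - W_\tau - K^*(s-\tau) \leq X_s - g(s) < \ep, \qquad \tau \leq s \leq 1 .
\]
Let $\Phi$ be the standard normal distribution function. The law of the maximum of Brownian motion with drift gives
\begin{align*}
    \Pr\Big(\max_{s\leq u}\,(W_s - K^*s) < \ep\Big)
    &= \Phi\Big(K^*\sqrt u + \frac{\ep}{\sqrt u}\Big) - e^{-2K^*\ep}\,\Phi\Big(K^*\sqrt u - \frac{\ep}{\sqrt u}\Big)\\
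    &\leq \Big(\sqrt{\frac{2}{\pi u}} + 2K^*\Big)\ep .
\end{align*}
By the strong Markov property of $W$ we may apply this with $u = 1-\tau$. The result follows because, by \eqref{eq:bound},
\[
    \Exp\big[(1-\tau)^{-1/2};\, \tau<1\big] \leq \frac{1}{\sqrt{1-t_0}} + \int_{t_0}^1 \frac{\ov B\,dt}{\sqrt{1-t}} = \frac{1}{\sqrt{1-t_0}} + 2\ov B\sqrt{1-t_0}. \qedhere
\]
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Brownian Motion}

Let $\mu$ be constant and $g(t) = g(0) - K^- t$. Both terms in \eqref{eq:L} vanish, and
\[
    B(t) = \frac{g(0)-x}{t}\,\varphi\big(t,\, g(t) - x - \mu t\big).
\]
This is the Bachelier--L\'evy density, so \eqref{eq:bound} is an equality, as was noted in \cite{DB}.

\subsection{Bessel Processes}

Let $X$ be the Bessel process of dimension $d\geq3$ started at $x \in (0,1)$, and let $g \equiv 1$. Then $\mu = b$, and Theorem~\ref{th:main} reads
\[
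    p_\tau(t) \leq \frac{1-x}{t}\, q(t,x,1), \qquad t>0 .
\]
The bound of \cite{DB} has $1+x$ in place of $1-x$. For the values $d=4$ and $x=1/2$ considered there, it is three times as large. Serafin \cite[Theorem~4.1]{Se} showed that the ratio of the two sides above is $1+O(t)$ as $t \downarrow 0$, so the factor $1-x$ cannot be reduced.

\begin{thebibliography}{99}

\bibitem{BC} P. Baldi and L. Caramellino. Asymptotics of hitting probabilities for general one-dimensional pinned diffusions. \emph{Ann. Appl. Probab.} 12 (2002), 1071--1095.

\bibitem{BD} K. Borovkov and A.N. Downes. On boundary crossing probabilities for diffusion processes. \emph{Stochastic Process. Appl.} 120 (2010), 105--129. arXiv:0811.2629.

\bibitem{BN} K. Borovkov and A. Novikov. Explicit bounds for approximation rates of boundary crossing probabilities for the Wiener process. \emph{J. Appl. Probab.} 42 (2005), 82--92.

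\bibitem{BNR} A. Buonocore, A.G. Nobile and L.M. Ricciardi. A new integral equation for the evaluation of first-passage-time probability densities. \emph{Adv. Appl. Probab.} 19 (1987), 784--800.

\bibitem{DKS} J. Detemple, Y. Kitapbayev and D. Shabalin. On the first hitting time problems for diffusion processes: local time-space approach. arXiv:2608.13732 (2026).

\bibitem{DB} A.N. Downes and K. Borovkov. First passage densities and boundary crossing probabilities for diffusion processes. \emph{Methodol. Comput. Appl. Probab.} 10 (2008), 621--644. arXiv:0708.3562.

\bibitem{Du} J. Durbin. The first-passage density of the Brownian motion process to a curved boundary (with an appendix by D. Williams). \emph{J. Appl. Probab.} 29 (1992), 291--304.

\bibitem{Fo} R. Fortet. Les fonctions al\'eatoires du type de Markoff associ\'ees \`a certaines \'equations lin\'eaires aux d\'eriv\'ees partielles du type parabolique. \emph{J. Math. Pures Appl.} 22 (1943), 177--243.

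\bibitem{IK} T. Ichiba and C. Kardaras. Efficient estimation of one-dimensional diffusion first passage time densities via Monte Carlo simulation. \emph{J. Appl. Probab.} 48 (2011), 699--712. arXiv:1008.1326.

\bibitem{JKV} S. Jaimungal, A. Kreinin and A. Valov. Integral equations and the first passage time of Brownian motions. arXiv:0902.2569 (2009).

\bibitem{KS} I. Karatzas and S.E. Shreve. \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.

\bibitem{Le} H.R. Lerche. \emph{Boundary Crossing of Brownian Motion}. Lecture Notes in Statistics 40, Springer, 1986.

\bibitem{LB} V. Liang and K. Borovkov. On time-dependent boundary crossing probabilities of diffusion processes as differentiable functionals of the boundary. arXiv:2401.16787 (2024).

\bibitem{DLMF} F.W.J. Olver et al. (eds). \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

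\bibitem{Pe} G. Peskir. On integral equations arising in the first-passage problem for Brownian motion. \emph{J. Integral Equations Appl.} 14 (2002), 397--423.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{RSS} L.M. Ricciardi, L. Sacerdote and S. Sato. On an integral equation for first-passage-time probability densities. \emph{J. Appl. Probab.} 21 (1984), 302--314.

\bibitem{Ru} W. Rudin. \emph{Real and Complex Analysis}, 3rd ed. McGraw-Hill, 1987.

\bibitem{Se} G. Serafin. Exit times densities of Bessel process. arXiv:1505.07551 (2015).

\bibitem{St} V. Strassen. Almost sure behavior of sums of independent random variables and martingales. \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part~1 (1967), 315--343.

\end{thebibliography}

\end{document}
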